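\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pn}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ini}{\mathsf{i}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\act}{\mathsf{a}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\reach}{\to^*}
\DeclareMathOperator{\scc}{SCC}
\DeclareMathOperator{\adj}{adj}

\title{The complexity of soundness in workflow nets with resources\\ and in Petri nets}
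\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Workflow nets model business processes, and soundness is their basic correctness criterion. Blondin, Mazowiecki and Offtermatt proved that classical and structural soundness are EXPSPACE-complete, and that generalised soundness is PSPACE-complete. We sharpen and extend this theorem. The space needed for the first two problems is $2^{\Theta(d)}$, where $d$ is the number of places, and this bound holds for all three problems when cases share resources. In particular, soundness of resource-constrained workflow nets, for which only decidability was known, is EXPSPACE-complete, already with one resource place. Without resources, four places suffice for PSPACE-hardness. For arbitrary Petri nets, a case left open by the same authors, generalised and structural soundness are Ackermann-complete.
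\end{abstract}

\section{Introduction}

\emph{Workflow nets}~\cite{Aal97} are Petri nets that describe how an organisation handles its cases, such as orders or insurance claims. A case enters as a token in the initial place $\ini$ and leaves as a token in the final place $\fin$. A net is \emph{$k$-sound} if, whatever happens after $k$ cases are started, it remains possible to finish all of them and leave nothing behind. \emph{Classical soundness} asks for $1$-soundness and for the absence of dead transitions. \emph{Generalised soundness}~\cite{HSV04} asks for $k$-soundness for all $k$, and \emph{structural soundness}~\cite{BP98} for some $k$.

Blondin, Mazowiecki and Offtermatt~\cite{BMO22} showed that classical and structural soundness are EXPSPACE-complete, while generalised soundness is PSPACE-complete. Later work has dealt with relaxations~\cite{BMO22b}, terminating nets~\cite{HMO23} and reset arcs~\cite{BFHMO24}. The theorem of~\cite{BMO22} rests on two hypotheses: only $\ini$ is marked initially, and a token in $\fin$ has no further influence. We determine what happens without each of them.

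\paragraph{Soundness with resources.}
Cases usually compete for staff, machines or locks, which are there from the start and must be given back. This is modelled by \emph{resource-constrained workflow nets}~\cite{BP98,HSV06}, which go from $k\ini+R$ to $k\fin+R$ for a marking $R$ of special resource places. The standard soundness problem for this model asks for a threshold $R_0$ such that the net is sound for all $k$ and all $R\ge R_0$. Van Hee et al.~\cite{HSSV05} gave an algorithm for independent cases and one type of resource. Sidorova and Stahl~\cite{SS13} proved the general problem decidable by a reduction to the home-space problem, which has since been shown Ackermann-complete~\cite{JL24}. We know of no earlier elementary upper bound.

We prove that the problem is EXPSPACE-complete. More generally, classical, generalised and structural soundness are all EXPSPACE-complete, whether $R$ is given, is quantified existentially, or ranges over all sufficiently large markings. One resource place already makes generalised soundness EXPSPACE-hard. The PSPACE bound of~\cite{BMO22} does extend if the threshold $R_0$ may depend on $k$.

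The treatment of generalised and structural soundness in~\cite{BMO22} uses extra cases to supply any tokens that a run is missing, which turns reachability into integer reachability. Extra cases cannot supply resources, so this method does not apply here. We work instead with mutual reachability, following ideas of Leroux~\cite{Ler13,Ler19,Ler22}.

\paragraph{The number of places.}
The EXPSPACE algorithms of~\cite{BMO22} call procedures for boundedness and cyclicity, and come with no bound in terms of the number $d$ of places. Ours use space $2^{O(d)}$, up to a polynomial factor, and this is optimal. The one exception is the search for a resource marking for generalised or structural soundness, where we obtain $2^{O(d(s+1))}$ with $s$ resource places. For classical soundness, the bound follows quickly from the coverability bound of K\"unnemann et al.~\cite{KMSSW25}; most of our work concerns the quantifiers over $k$ and $R$. We also strengthen the PSPACE lower bound of~\cite{BMO22} to workflow nets with only two places besides $\ini$ and $\fin$.

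\paragraph{Arbitrary Petri nets.}
The conclusion of~\cite{BMO22} proposes the following problem: given a Petri net and markings $m,m'$, can every marking reachable from $km$ reach $km'$, for all $k$? It is noted there that such nets may be unbounded. We show that this problem and its structural counterpart are Ackermann-complete. Unboundedness is not the cause: the problem is hard for nets that preserve the number of tokens, and that differ from workflow nets only in that $\fin$ can be read.

\paragraph{Contribution and organisation.}
Each problem below is complete for the class shown. Entries without a reference are proved here.
\begin{center}
\begin{tabular}{l|ccc}
 & $1$-soundness & structural & generalised\\\hline
workflow nets~\cite{BMO22} & EXPSPACE & EXPSPACE & PSPACE\\
workflow nets, fixed $d\ge4$ & PSPACE & PSPACE & PSPACE\\
workflow nets with resources & EXPSPACE & EXPSPACE & EXPSPACE\\
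Petri nets & Ackermann~\cite{JL24} & Ackermann & Ackermann
\end{tabular}
\end{center}
Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:classical} treats classical soundness. Section~\ref{sec:bounds} establishes the bounds on mutual reachability, which are applied to generalised soundness in Section~\ref{sec:gen} and to structural soundness in Section~\ref{sec:struct}. Section~\ref{sec:four} deals with nets with few places, Section~\ref{sec:petri} with arbitrary Petri nets, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{x}$ for the maximum norm of a vector $x$. For vectors over $\N$, we write $x\equiv_b y$ if in each coordinate $x$ and $y$ are either equal or both at least $b$. A \emph{$b$-threshold set} is a union of classes of $\equiv_b$. A \emph{linear set} $c+\N Q$ consists of the sums of a \emph{base} $c$ and an $\N$-combination of a finite set $Q$ of \emph{periods}; bases and periods are nonnegative.

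\subsection{Petri nets}

A \emph{Petri net} $\pn=(P,T)$ has finite sets of places and transitions. A \emph{marking} is a vector $x\in\N^P$, often written as a sum of places, and $|x|$ is its number of tokens. A transition $t$ is a pair of markings, written $\pre t\to\post t$, whose entries are its \emph{weights}. Its \emph{effect} is $\Delta(t)=\post t-\pre t$. It is \emph{enabled} at $x$ if $x\ge\pre t$, and then leads to $x+\Delta(t)$. These notions extend to sequences $\sigma$ of transitions, called \emph{runs}, whose length is denoted $|\sigma|$. We write $x\reach y$ if some run leads from $x$ to $y$. A run \emph{covers} $y$ if it ends in a marking $y'\ge y$. A net is \emph{reversible} if $\post t\to\pre t$ is a transition for each $t\in T$.

Let $\norm{\pn}$ be the least number $n\ge2$ that bounds all weights. We often use that a place with at least $\norm{\pn}\cdot|\sigma|$ tokens cannot block a run $\sigma$. The net obtained by deleting a set $K$ of places is $\pn\setminus K$. We set $\scc(v)=\{y\mid v\reach y\reach v\}$. A marking $v$ is \emph{$\ell$-cyclic} if every marking reachable from $v$ in at most $\ell$ steps can reach $v$.

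Throughout, $d$ is the number of places. For $n\ge2$, a quantity is \emph{$n$-small} if it is at most $n^{2^{cd}}$ for an absolute constant $c$. Small quantities are closed under sums, products and raising to a power $2^{O(d)}$.

\begin{lemma}[\cite{KMSSW25,SS24}]\label{lem:cover}
There is an $n$-small number $D(n)\ge1$ with the following property. In a Petri net with at most $d+2$ places and weights at most $n$, if a marking of norm at most $n$ can be covered from a marking $x$, then it can be covered from $x$ in at most $D(n)$ steps.
\end{lemma}

The bound does not depend on $x$. It is stated in the cited papers for vector addition systems. It applies here since such a net has $n^{O(d)}$ distinct transitions, and hence is simulated by a system of dimension $d+O(1)$ and unary size $n^{O(d)}$.

Numbers in the input are written in binary, and space bounds in terms of $d$ omit a factor polynomial in the size of the input. Thus, a problem \emph{requires space $2^{\Omega(d)}$} if, for some $\varepsilon>0$, it cannot be decided in space $2^{\varepsilon d}$ times a polynomial.

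\subsection{Workflow nets, resources and soundness}

A \emph{workflow net} is a Petri net with places $\ini\ne\fin$ such that no transition produces in $\ini$, no transition consumes from $\fin$, and all places and transitions lie on paths from $\ini$ to $\fin$. A \emph{resource-constrained workflow net}, or \emph{RC net}, is a Petri net $\pn$ with a set $S$ of $s\ge0$ \emph{resource places} such that $\pn\setminus S$ is a workflow net. In particular, each transition consumes from some place outside $S$ and produces in some place outside $S$.

Let $k\ge1$ and let $R\in\N^S$ be a \emph{resource marking}. The net is \emph{$(k,R)$-sound} if $k\ini+R\reach x$ implies $x\reach k\fin+R$. It is:
\begin{itemize}
\item \emph{classically sound for $R$} if it is $(1,R)$-sound and each transition is enabled at some marking reachable from $\ini+R$;
\item \emph{generalised sound for $R$} if it is $(k,R)$-sound for all $k\ge1$;
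\item \emph{structurally sound for $R$} if it is $(k,R)$-sound for some $k\ge1$.
\end{itemize}
Each property yields three decision problems. In the \emph{given} mode, $R$ is part of the input. In the \emph{existential} mode, we ask whether the property holds for some $R$. In the \emph{eventual} mode, we ask whether there is $R_0$ such that it holds for all $R\ge R_0$. For $S=\emptyset$, all modes are the problems of~\cite{BMO22}. The problem of~\cite{HSV06,SS13} is generalised soundness in the eventual mode (see also Remark~\ref{rem:durable}).

\begin{example}
Consider the RC net with resource place $r$ and transitions $\ini+r\to p$ and $p+r\to\fin+2r$. It is $(k,\rho r)$-sound iff $k<\rho$, as $\rho$ cases can take one resource each and block each other. So, for every $k$ all large resource markings are sound, and yet the net is not generalised sound for any of them. If we add the transition $\ini\to\fin$, then the net is $(1,\rho r)$-sound iff $\rho\ne1$. Hence, adding resources can destroy soundness.
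\end{example}

\section{Classical soundness}\label{sec:classical}

In a sound net, covering the final marking is the same as reaching it. This bounds the state space directly.

\begin{lemma}\label{lem:proper}
Let $\pn$ be a $(k,R)$-sound RC net, $n=\norm\pn$, $D=D(n)$, and let $k\ini+R\reach x$.
\begin{enumerate}
\item We have $x[\fin]\le k$, with equality only if $x=k\fin+R$.
\item We have $\norm{x-(k\fin+R)}\le nkD$.
\item If $R'\equiv_{n(kD+1)}R$, then the reachability graph from $k\ini+R'$ is the translate by $R'-R$ of the one from $k\ini+R$. In particular, $\pn$ is $(k,R')$-sound.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a run from $x$ to $k\fin+R$, and $\fin$ never loses tokens. If this run is nonempty, then its last transition produces a token outside $S$, necessarily in $\fin$. So $x[\fin]<k$ in that case.

(2) If $x[\fin]<k$, then $\fin$ can be covered from $x-x[\fin]\cdot\fin$. By Lemma~\ref{lem:cover}, a further token can be put in $\fin$ within $D$ steps. By repeating this and using~(1), we reach $k\fin+R$ within $kD$ steps.

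(3) By~(2), in each place where $R$ and $R'$ differ, both $x$ and $x+R'-R$ have at least $n$ tokens. So they enable the same transitions, and the statement follows by induction on runs.
\end{proof}

\begin{proposition}\label{prop:test}
One can decide $(k,R)$-soundness, and classical soundness for $R$, in space polynomial in $2^d$ and in the binary size of $\pn$, $k$ and $R$.
\end{proposition}

\begin{proof}
Reject if a marking that violates Lemma~\ref{lem:proper}(2) is reachable. Otherwise, test whether each reachable marking can reach $k\fin+R$ and, if required, whether each transition can be enabled. These tests only visit markings of norm at most $k+\norm R+n(kD+1)$. Since $\log D=2^{O(d)}\log n$, we conclude by Savitch's theorem.
\end{proof}

\begin{theorem}\label{thm:classical}
In each mode, classical soundness and $(k,R)$-soundness for a given $k$ are decidable in space $2^{O(d)}$. They are EXPSPACE-complete and require space $2^{\Omega(d)}$, even for $S=\emptyset$ and $k=1$.
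\end{theorem}

\begin{proof}
Let $b=n(kD+1)$. By Lemma~\ref{lem:proper}(3), it suffices to test all $R$ of norm at most $b$ in the existential mode, and $R=(b,\dots,b)$ in the eventual mode.

Hardness is proved in~\cite[Sect.~3.2]{BMO22} by a reduction from reachability in reversible nets. That problem requires space $2^{\Omega(\ell)}$ on instances of size $\ell$~\cite{MM82}. The reduction outputs $O(\ell)$ places, since the counting gadget of~\cite{MM82} that it uses has $O(\ell)$ places.
\end{proof}

\section{Bounds on mutual reachability}\label{sec:bounds}

This section provides the tools for handling an unbounded number of cases. After two preparatory subsections, we describe $\scc(v)$ simultaneously for infinitely many markings $v$.

\subsection{Integer linear programs}

The following is standard. The set $Q$ has one vector for each extreme ray of the cone $\{x\ge0\mid Ax\ge0\}$.

\begin{lemma}[\cite{GS78}, {\cite[Sect.~17.1]{Sch86}}]\label{lem:ilp}
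Let $Ax\ge b$ be a system of $\ell$ inequalities in $m$ variables, with integer entries of absolute value at most $\beta\ge2$. Its solutions in $\N^m$ form a finite union of linear sets $c+\N Q$, whose bases and periods have norm $(m\beta)^{O(m)}$. The set $Q$ depends only on $A$, and $|Q|\le2^{\ell+m}$.
\end{lemma}

We also need small elements outside a union of linear sets. As in~\cite{CH16}, the bound depends on the number of periods but not on the number of bases.

\begin{lemma}\label{lem:complement}
Let $s\ge1$ and $q,\beta\ge2$. Let $U\subseteq\N^s$ be a finite union of linear sets with bases and periods of norm at most $\beta$, and with at most $q$ periods altogether. For each $R\in\N^s\setminus U$, there is $R'\in\N^s\setminus U$ such that $R'\equiv_\beta R$ and $\norm{R'}\le\beta^{(q+s)^{O(s)}}$.
\end{lemma}

\begin{proof}
Let $\delta=(s\beta)^s$, and consider an $\N$-combination of periods. If those with coefficient at least $\delta$ are linearly dependent, then by Cramer's rule they satisfy an integer relation with coefficients in $[-\delta,\delta]$, one of them positive. We can subtract this relation until one of their coefficients drops below $\delta$, and repeat. Thus, $U$ is a finite union of sets $c+\N Q$ with $Q$ a linearly independent set of the given periods and $\norm c\le\beta+q\delta\beta$.

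There are at most $(q+s)^s$ invertible matrices $M$ whose columns are periods or unit vectors. Let $\mu$ be the product of the numbers $|\det M|\le\delta$, and let $\tau=s\delta(\beta+q\delta\beta)+1$. Require that $R'$ is congruent to $R$ modulo $\mu$ and that, for each $M$, corresponding entries of $\adj(M)R$ and $\adj(M)R'$ are equal, both at least $\tau$, or both at most $-\tau$. For the identity matrix, this gives $R'\equiv_\beta R$.

Complete a set $Q$ as above to such a matrix $M$. A vector $x$ lies in $c+\N Q$ iff $\adj(M)(x-c)/\det M$ is integral, nonnegative on the coordinates of $Q$, and zero on the others. As $\norm{\adj(M)c}<\tau$, this condition does not distinguish $R$ from $R'$. So $R'\notin U$.

After the substitution $R'=(R\bmod\mu)+\mu x$, the requirements form a system of inequalities in $x\in\N^s$. It is feasible, as witnessed by $R$. Lemma~\ref{lem:ilp} gives a solution of the claimed norm.
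\end{proof}

\subsection{Reordering vectors}

\begin{lemma}\label{lem:steinitz}
Let $z$ be a sum of vectors from a set $Z\subseteq\Z^d$ whose elements have norm at most $b$. Then $z$ is an ordered sum of at most $(4db+3)^d(\norm z+1)$ vectors from $Z$, all of whose partial sums are within distance $2db$ of the segment $[0,z]$.
\end{lemma}

\begin{proof}
The Steinitz Lemma~\cite{GS80} states that vectors of $\mathbb{R}^d$ with norm at most $1$ and sum $0$ can be ordered so that all partial sums have norm at most $d$. If $z=z_1+\dots+z_m$, apply it to the vectors $(z_j-z/m)/2b$. Then delete the terms between equal partial sums. The remaining partial sums are distinct integer points within distance $2db$ of $[0,z]$, and there are at most $(4db+3)^d(\norm z+1)$ such points.
\end{proof}

\subsection{Components of locally cyclic markings}

An \emph{$(n,B)$-cell} is a set of markings of the form
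\[
\{v\in\N^P\mid v[p]\ge B\text{ for }p\in J,\ \ v[p]=u[p]\text{ for }p\notin J\},
\]
where $J\subseteq P$ and $u\in\N^{P\setminus J}$ has norm at most $n$.

\begin{theorem}\label{thm:cell}
There is an $n$-small number $B=B(n)>nD(n)$ with the following property. Let $\G$ be a Petri net with $d$ places and $\norm\G\le n$, and let $C$ be an $(n,B)$-cell that contains a $B$-cyclic marking. There are a $B$-threshold set $Y$ and a set $\Lambda=\Lambda_0+\Z z_1+\dots+\Z z_d$, where the $z_j$ and the elements of $\Lambda_0$ are integer vectors of norm at most $B$, such that for every $v\in C$:
\begin{enumerate}
\item all markings reachable from $v$ belong to $v+\Lambda$;
\item $\scc(v)=Y\cap(v+\Lambda)$;
\item for all $y,y'\in\scc(v)$, some run from $y$ to $y'$ has length at most $B(\norm{y'-y}+1)$.
\end{enumerate}
\end{theorem}

Describing components by a finite graph, a lattice and a pumping condition is due to Leroux~\cite{Ler13,Ler19,Ler22}, whose bounds have exponent $d^{O(d)}$. The second and third steps below follow his method. The first step uses the cyclicity hypothesis to obtain one graph for the whole cell, with exponent $2^{O(d)}$.

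\begin{proof}
Let $C$ be given by $J$ and $u$, and let $v_0\in C$ be $B$-cyclic. Put $D=D(n)$ and $E=(n(D+1)+1)^d$. We will need $B$ to exceed a fixed number of $n$-small bounds, none of which depends on $B$. The effect of a run is always taken over all places $P$ of $\G$.

\medskip\noindent\emph{Step 1: a finite graph.}
We construct a set $K\supseteq J$ of places and a run $\pi$ such that
\[
\pi\text{ is enabled at $u$ in $\G\setminus J$, and $\Delta(\pi)$ is positive on $K\setminus J$ and zero outside $K$.}\tag{$*$}
\]
We will have $|\pi|\le(n(E+D)+1)^d$ at all times. Initially, $K=J$ and $\pi$ is empty. Let $o$ denote the restriction of $u$ to $P\setminus K$.

Suppose that $\sigma$ is enabled at $o$ in $\G\setminus K$ and $|\sigma|\le E$. By~$(*)$, the run $\pi^{nE}\sigma$ is enabled at $u$ in $\G\setminus J$. Its length is small, so we may assume that it is at most $B/n$. It is then enabled at $v_0$ and, as $v_0$ is $B$-cyclic,
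\[
\pi^{nE}\sigma\text{ extends to a run of $\G$ from $v_0$ to $v_0$.}\tag{$**$}
\]

Suppose that $\G\setminus K$ can reach from $o$ a marking of norm greater than $n(D+1)$. A shortest run $\sigma$ that does so has length at most $E$. By~$(**)$, its last marking can reach $o$ in $\G\setminus K$. By Lemma~\ref{lem:cover}, it can cover $o$ by a run $\tau$ of length at most $D$. The place with more than $n(D+1)$ tokens still has more than $n$ tokens after $\tau$. So, outside $K$, the effect of $\sigma\tau$ is nonnegative and not zero. Add to $K$ the places where it is positive, and replace $\pi$ by $\pi^{n(E+D)+1}\sigma\tau$. This preserves~$(*)$, and multiplies $|\pi|+1$ by at most $n(E+D)+1$.

The process stops after at most $d$ rounds. The reachability graph $\Gamma$ of $\G\setminus K$ from $o$ then has at most $E$ vertices, each of norm less than $E$. Every edge of $\Gamma$ ends a walk from $o$ of length at most $E$. By~$(**)$, it lies on a closed walk at $o$ with effect $0$. Hence $\Gamma$ is strongly connected, and some closed walk $\theta$ at $o$ with effect $0$ uses all edges.

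\medskip\noindent\emph{Step 2: a lattice.}
Let $L$ be the set of effects of closed walks at $o$. Let $Z$ be the set of effects of simple cycles of $\Gamma$; they have norm at most $nE$. A closed walk decomposes into simple cycles, and any simple cycles can be inserted into $\theta$. So $L$ consists of the sums of elements of $Z$. If we remove the edges of a simple cycle from $\theta$, then the remaining multiset of edges still decomposes into simple cycles. Thus $-Z\subseteq L$, and $L$ is a group.

For each vertex $x$, fix walks $\alpha_x$ from $o$ to $x$ and $\beta_x$ from $x$ to $o$, of length at most $E$. By appending $\beta_x$, we see that the effects of any two walks from $o$ to $x$ differ by an element of $L$. Let $\Lambda$ be the set of effects of walks from $o$. Item~(1) holds since every run from $v\in C$ projects to such a walk.

We have $\Lambda=\bigcup_x(\Delta(\alpha_x)+L)$. Choose $z_1,\dots,z_d\in Z\cup\{0\}$ that span the same real vector space as $Z$. By rounding coefficients, each element of $L$ is an integer combination of the $z_j$ plus an element of $L$ of norm at most $dnE$. So $\Lambda$ has the required form.

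\begin{claim}\label{claim:walk}
There is an $n$-small $H$ such that each $z\in L$ is the effect of a closed walk at $o$ of length at most $H(\norm z+1)$, whose prefixes have effects within distance $H$ of $[0,z]$.
\end{claim}

To see this, let $\kappa=(4dnE+3)^d$, and let $\gamma$ be a closed walk at $o$ of length at most $E^2$ that visits all vertices. First let $z\in Z$. By Lemma~\ref{lem:steinitz}, the vector $z-\Delta(\gamma)\in L$ is a sum of at most $\kappa(2nE^2+1)$ elements of $Z$. Inserting the corresponding cycles into $\gamma$ gives a closed walk at $o$ with effect $z$ and length at most $\lambda=E^2+E\kappa(2nE^2+1)$. For arbitrary $z\in L$, concatenate such walks in the order given by Lemma~\ref{lem:steinitz}. This proves the claim with $H=\kappa\lambda+2dnE+n\lambda$.

\medskip\noindent\emph{Step 3: from walks to runs.}
Let $H'=H+n(E+1)$. A marking of $\G$ lies \emph{over} a vertex $x$ if its restriction to $P\setminus K$ is $x$. It is \emph{deep} if it lies over some vertex and has at least $H'$ tokens in each place of $K$. Let $Y$ be the set of markings that are reachable from a deep marking and can reach a deep marking. All of them lie over vertices.

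Number the vertices, and encode vertex $j$ by two new places with $j$ and $E-j$ tokens. Together with $K$, and with one transition for each edge of $\Gamma$, this gives a Petri net with at most $d+2$ places. It simulates exactly the steps of $\G$ between markings that lie over vertices. In this net, being deep over a given vertex means covering a marking of norm at most $H'$. Apply Lemma~\ref{lem:cover} to this net and to its reverse. It follows that both runs in the definition of $Y$ can be taken of length at most $D'=D(H')$. Therefore, $Y$ is a $B$-threshold set if $B\ge H'+nD'$.

For $B\ge H'+nH'|\pi|$, the run $\pi^{H'}$ leads from $v_0$ to a deep marking, which can return to $v_0$ by $B$-cyclicity. So $v_0\in Y$. Every $v\in C$ satisfies $v\equiv_Bv_0$, and hence $v\in Y$. Consequently, $\scc(v)\subseteq Y\cap(v+\Lambda)$.

To finish the proof of~(2) and~(3), let $y,y'\in Y\cap(v+\Lambda)$. We construct a short run from $y$ to $y'$. There are runs of length at most $D'$ from $y$ to a deep marking $y_1$, and from a deep marking $y_2$ to $y'$. Let $y_1$ and $y_2$ lie over $x_1$ and $x_2$. Put
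\[
w_1=y_1+\Delta(\beta_{x_1})\qquad\text{and}\qquad w_2=y_2-\Delta(\alpha_{x_2}).
\]
The vector $w_1-v$ is the effect of a closed walk at $o$. Both $y'-v$ and $y'-w_2$ are effects of walks from $o$ to the vertex of $y'$, so $w_2-v\in L$. Thus, $w_2-w_1\in L$. Let $\zeta$ be the closed walk given by Claim~\ref{claim:walk} for this vector.

Both $w_1$ and $w_2$, and hence the whole segment between them, are at least $H+n$ on $K$. So each place of $K$ keeps at least $n$ tokens when we follow the walk $\beta_{x_1}\zeta\alpha_{x_2}$ from $y_1$. This walk is therefore a run from $y_1$ to $y_2$. The resulting run from $y$ to $y'$ has length at most
\[
2D'+2E+H(\norm{y'-y}+2nD'+2nE+1)\le B(\norm{y'-y}+1).\qedhere
\]
\end{proof}

From now on, $B(n)=n^{2^{cd}}$ for a sufficiently large constant $c$.

\section{Generalised soundness}\label{sec:gen}

This section is devoted to our main result.

\begin{theorem}\label{thm:gen}
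Generalised soundness of RC nets is decidable in space $2^{O(d)}$ in the given and eventual modes, and in space $2^{O(d(s+1))}$ in the existential mode. In each mode, it is EXPSPACE-complete and requires space $2^{\Omega(d)}$, even for $s=1$.
\end{theorem}

For the upper bounds, we first bound the number of cases that need to be tested, and then the number of resources. Fix an RC net $\pn$. We call $R$ \emph{good} if $\pn$ is generalised sound for $R$.

\subsection{The open net}

In the spirit of~\cite{SS13}, we let cases arrive at any time. The \emph{open net} $\pn^\circ$ has, instead of $\fin$, a place $\act$ that counts the unfinished cases. A transition of $\pn$ that produces $j$ tokens in $\fin$ now consumes $j$ tokens from $\act$. There is one new transition $g\colon0\to\ini+\act$. The nets $\pn$ and $\pn^\circ$ have the same number of places and the same norm.

For a marking $x$ of $\pn$ with $x[\fin]\le k$, let $\langle x\rangle_k$ be the marking of $\pn^\circ$ that has $k-x[\fin]$ tokens in $\act$ and agrees with $x$ elsewhere. Note that $g^k$ leads from $R$ to $\langle k\ini+R\rangle_k$, and that $\langle k\fin+R\rangle_k=R$. We have two simple facts, the first of which follows by moving all occurrences of $g$ to the front.
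\begin{itemize}
\item[(O1)] A run of $\pn^\circ$ from $R$ with $k$ occurrences of $g$ ends in $\langle x\rangle_k$ for some $x$ such that $k\ini+R\reach x$ in $\pn$.
\item[(O2)] If $x\reach x'$ in $\pn$ and $x'[\fin]\le k$, then $\langle x\rangle_k\reach\langle x'\rangle_k$ in $\pn^\circ$.
\end{itemize}
In this section and the next, $\scc$ and cyclicity refer to $\pn^\circ$.

\begin{lemma}\label{lem:return}
If $\pn$ is $(k,R)$-sound, then each run of $\pn^\circ$ from $R$ with at most $k$ occurrences of $g$ ends in $\scc(R)$. In particular, $R$ is $k$-cyclic.
\end{lemma}

\begin{proof}
Extend the run so that $g$ occurs exactly $k$ times. Then apply (O1), soundness and (O2).
\end{proof}

\subsection{Bounding the number of cases}

For $n\ge\norm\pn$, a \emph{resource $n$-cell} is an $(n,B(n))$-cell that consists of resource markings.

\begin{lemma}\label{lem:faulty}
There is an $n$-small $B'=B'(n)\ge B=B(n)$ with the following property. Let $C$ be a resource $n$-cell that contains a $B$-cyclic marking. There is a set $\Phi$ of pairs $(R,y)$, with $R\in C$ and $y$ a marking of $\pn^\circ$, such that:
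\begin{enumerate}
\item if $(R,y)\in\Phi$, then $\pn$ is not $(k,R)$-sound for some $1\le k\le B(\norm{y-R}+1)+1$;
\item if $R\in C$ occurs in no pair of $\Phi$, then $R$ is good;
\item $\Phi$ is a finite union of linear sets with bases and periods of norm at most $B'$, and with $2^{O(d)}$ periods altogether.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ and $\Lambda$ be given by Theorem~\ref{thm:cell} for $\pn^\circ$ and $C$. We view a marking $y$ of $\pn^\circ$ as a marking of $\pn$ by ignoring $\act$ and leaving $\fin$ empty. Let $\Phi$ consist of the pairs with $R\in C$ and $y\in\scc(R)$ that satisfy one of the following:
\begin{itemize}
\item[(a)] $y[\act]=0$ and $y\ne R$;
\item[(b)] $y[\act]>0$ and no run of $\pn$ from $y$ marks $\fin$;
\item[(c)] some transition of $\pn$ enabled at $y$ produces more than $y[\act]$ tokens in $\fin$;
\item[(d)] some step of $\pn^\circ$ leads from $y$ to a marking outside $Y$.
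\end{itemize}

(1) By Theorem~\ref{thm:cell}(3), some run from $R$ to $y$ has $j\le B(\norm{y-R}+1)$ occurrences of $g$. In case~(d), the next step leaves $\scc(R)$. So $\pn$ is not $(j+1,R)$-sound, by Lemma~\ref{lem:return}. In the other cases $j\ge1$, since $R$ enables only $g$ and satisfies none of (a)--(c). By (O1), $y=\langle x\rangle_j$ for some $x$ reachable from $j\ini+R$. In case~(b), $x$ cannot reach $j\fin+R$. In cases~(a) and~(c), $x$ or a successor of $x$ violates Lemma~\ref{lem:proper}(1). So $\pn$ is not $(j,R)$-sound.

(2) As (d) never holds, $\scc(R)$ is closed under the steps of $\pn^\circ$, by Theorem~\ref{thm:cell}(1,2). Let $k\ini+R\reach x$. As (c) never holds, an induction on the run gives $x[\fin]\le k$ and $\langle x\rangle_k\in\scc(R)$. As (b) never holds, we can continue from $x$ until $\fin$ has $k$ tokens. As (a) never holds, the marking reached is $k\fin+R$.

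(3) Membership in $Y$ and conditions (b)--(d) depend only on the class of $y$ for $\equiv_{2B}$. For (b), this follows from Lemma~\ref{lem:cover} and $B>nD(n)$. Condition (a) depends on this class and on the signs of the entries of $y-R$. By Theorem~\ref{thm:cell}(2), $\Phi$ is thus a finite union of projections of solution sets of systems that express:
\begin{itemize}
\item $R\in C$, and $y$ lies in a prescribed class of $\equiv_{2B}$;
\item the entries of $y-R$ have prescribed signs;
\item $y-R=z_0+\sum_{j=1}^d(\xi_j-\xi'_j)z_j$ with $\xi,\xi'\in\N^d$, for a prescribed $z_0\in\Lambda_0$.
\end{itemize}
These systems have $O(d)$ variables, $O(d)$ inequalities and entries bounded by $2B$. The matrix of a system depends only on the signs and on which entries of $y$ are at least $2B$. So there are at most $6^d$ matrices, and we conclude by Lemma~\ref{lem:ilp}.
\end{proof}

\begin{corollary}\label{cor:cases}
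Let $n=\max(\norm\pn,\norm R)$. If $\pn$ is $(k,R)$-sound for all $1\le k\le B(n)(B'(n)+1)+1$, then $R$ is good.
\end{corollary}

\begin{proof}
The set $\{R\}$ is a resource $n$-cell, and $R$ is $B(n)$-cyclic by Lemma~\ref{lem:return}. If $R$ is not good, then the set $\Phi$ of Lemma~\ref{lem:faulty} is nonempty. So it contains a base $(R,y)$, for which $\norm{y-R}\le B'(n)$. Item~(1) of that lemma now contradicts the hypothesis.
\end{proof}

\subsection{Bounding the number of resources}

We may assume here that $s\ge1$. If a resource $n$-cell contains a good marking, then Lemma~\ref{lem:faulty} applies to it. The markings of the cell that are not good then form the projection $U$ of $\Phi$, which inherits the description in item~(3).

\begin{lemma}\label{lem:eventual}
Let $B'=B'(\norm\pn)$. The following are equivalent:
\begin{enumerate}
\item all sufficiently large $R$ are good;
\item all $R$ whose entries exceed $B'$ are good;
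\item all $R$ whose entries exceed $B'$ and are at most $B'+sB'(B'+1)$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly, (2) implies the other two statements. Assume (1) or (3). The resource $\norm\pn$-cell with $J=S$ then contains a good marking; let $U$ be as above. Suppose that (2) fails. Some linear set of $U$ contains a vector whose entries all exceed $B'$. Its base $c$ has norm at most $B'$, so for each $r\in S$ it has a period $q_r$ with $q_r[r]>0$. Thus, $c+j\sum_{r\in S}q_r\in U$ for all $j\in\N$. Large values of $j$ refute~(1), and $j=B'+1$ refutes~(3).
\end{proof}

Let $n_0=\norm\pn$ and $n_{j+1}=B(n_j)$, so that $n_{s+1}=\norm\pn^{2^{O(d(s+1))}}$.

\begin{lemma}\label{lem:exist}
Every resource marking lies in a resource $n_j$-cell for some $j\le s$. If there is a good marking, then there is one of norm $\norm\pn^{2^{O(d(s+1))}}$.
\end{lemma}

\begin{proof}
A resource marking $R$ has $s$ entries, so one of the $s+1$ disjoint open intervals $(n_j,n_{j+1})$ contains none of them. This gives the cell. If $R$ is good, apply Lemma~\ref{lem:complement} to the set $U$ of this cell, with $\beta=B'(n_j)$ and $q=2^{O(d)}$. The resulting $R'$ has the claimed norm. It lies in the same cell since $R'\equiv_\beta R$, and it is good since $R'\notin U$.
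\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem~\ref{thm:gen}]
By Corollary~\ref{cor:cases} and Proposition~\ref{prop:test}, we can test whether $R$ is good in space polynomial in $2^d$ and in the binary size of $\pn$ and $R$. This settles the given mode. In the eventual mode, we test the markings of Lemma~\ref{lem:eventual}(3). In the existential mode, we test all markings up to the bound of Lemma~\ref{lem:exist}.
\end{proof}

\subsection{EXPSPACE-hardness}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:gen}]
For the given and existential modes, we use the resource as a lock. Extend a workflow net $\pn$ with new initial and final places $\ini'$ and $\fin'$, a resource place $r$, and transitions $\ini'+r\to\ini$ and $\fin\to\fin'+r$. If $\pn$ is $1$-sound, then $R=r$ is good: cases run one at a time, and leave nothing behind by Lemma~\ref{lem:proper}(1). Conversely, if the new net is $(1,R)$-sound for some $R$, then $R\ne0$ and $\pn$ is $1$-sound. So Theorem~\ref{thm:classical} applies.

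For the eventual mode, we reduce from coverability in reversible nets. This problem is EXPSPACE-complete, and requires space $2^{\Omega(\ell)}$ on instances of size $\ell$~\cite{MM82,KM00}. Let $\M=(P,T)$ be reversible; the question is whether $m'$ can be covered from $m$. Intuitively, waiting cases can take all resources but one, and the last resource can only be used to simulate $\M$. The places are those of $P$, four places $\ini,\fin,w,q$, and a resource place $r$. For $p\in P$ and $t\in T$, the transitions are:
\[
\begin{array}{ll}
\text{enter:} & \ini+2r\to w+r,\\
\text{leave:} & w+2r\to\fin+3r,\\
\text{lift:} & w+2r\to p+2r,\\
\text{drop:} & p+r\to w+r\quad\text{and}\quad q+r\to w+2r,\\
\text{start:} & (|m|+1)w+r\to q+m\quad\text{and its reverse},\\
\text{simulate:} & q+\pre t+|\post t|\,w\to q+\post t+|\pre t|\,w,\\
\text{win:} & q+m'\to\fin+|m'|\,w+2r.
\end{array}
\]
This is an RC net; the lifts only serve to put each place on a path from $\ini$ to $\fin$. All transitions preserve the number of tokens outside $r$. Moreover, each marking $x$ reachable from $k\ini+\rho r$ satisfies
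\[
x[r]+x[w]+2x[q]+\sum_{p\in P}x[p]=\rho.
\]

Suppose that some run of $\M$ from $m$ covers $m'$. Let $c$ be the largest number of tokens along it, plus the largest $|\post t|$. We show that $\rho r$ is good for all $\rho\ge c+3$. Consider a run from $k\ini+\rho r$. The start and simulate transitions can be undone, and all other transitions leave $r$ marked. So we can continue to a marking where $r$ is marked. We then empty $P$ and $q$ by drops. If $r$ now has exactly one token, then $w$ has $\rho-1$ tokens. This is enough to start, simulate the covering run, win, and drop again. In either case, we reach a marking with at least two tokens in $r$ and none in $P\cup\{q\}$. Now all tokens of $w$ can leave, after which the remaining cases enter and leave one at a time. This yields $k\fin+\rho r$.

Suppose that $m'$ cannot be covered from $m$, and let $\rho\ge2$. From $(\rho-1)\ini+\rho r$, let all cases enter, which yields $(\rho-1)w+r$. From then on, every reachable marking $x$ satisfies
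\[
x[r]+x[q]=1,\quad\text{and}\quad x|_P+x[r]\cdot m\text{ can be covered from $m$ in $\M$}.
\]
Indeed, this invariant disables enter, leave, lift, win and the second drop, and the other transitions preserve it. So $\fin$ is never marked, and $\rho r$ is not good.

The reduction takes polynomial time and outputs $|P|+5$ places, which proves both lower bounds.
\end{proof}

\subsection{Thresholds that depend on the number of cases}

The last reduction needs as many cases as there are resources, up to one. If the quantifiers over $k$ and $R_0$ are swapped, then the complexity drops to that of~\cite{BMO22}.

\begin{proposition}\label{prop:pspace}
It is PSPACE-complete to decide, given an RC net, whether for each $k\ge1$ there is $R_0$ such that the net is $(k,R)$-sound for all $R\ge R_0$.
\end{proposition}

\begin{proof}
Hardness is the case $S=\emptyset$~\cite{BMO22}. Call a run of $\pn\setminus S$ \emph{complete} if it leads from $k\ini$ to $k\fin$ for some $k$. We claim that the property holds iff (i)~$\pn\setminus S$ is generalised sound, and (ii)~complete runs have effect zero on $S$.

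Both conditions are necessary, by Lemma~\ref{lem:proper}(1) and since any run of $\pn\setminus S$ is a run of $\pn$ for large $R$. Conversely, assume (i) and (ii), and fix $k$. Two runs of $\pn\setminus S$ from $k\ini$ to the same marking have a common completion, and hence the same effect on $S$. There are finitely many reachable markings by Lemma~\ref{lem:proper}(2). So large resource markings never block a transition, and the property holds.

Condition (i) is in PSPACE~\cite{BMO22}; assume that it holds. Let $T'$ be the set of transitions that occur in runs of $\pn\setminus S$ from some $k\ini$. It is computed by saturation in polynomial time~\cite{HSV04}. Let $\tau$ be a sequence over $T'$ whose effect outside $S$ is $j(\fin-\ini)$ for some $j\in\N$. By adding up runs, we find a run $\sigma$ of $\pn\setminus S$ from some $k\ini$ after which $\tau$ is enabled. If $\sigma\sigma'$ is complete, then so is $\sigma\tau\sigma'$, from $(k+j)\ini$. Hence, (ii) holds iff all such $\tau$ have effect zero on $S$. This is a homogeneous linear condition on transition counts, which can be checked by linear programming.
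\end{proof}

\section{Structural soundness}\label{sec:struct}

\begin{theorem}\label{thm:struct}
Structural soundness of RC nets is decidable in space $2^{O(d)}$ in the given and eventual modes, and in space $2^{O(d(s+1))}$ in the existential mode. In each mode, it is EXPSPACE-complete and requires space $2^{\Omega(d)}$, even for $S=\emptyset$.
\end{theorem}

The proof rests on a bound for the least sound number of cases.

\begin{lemma}\label{lem:least}
Let $R$ lie in a resource $n$-cell. If $\pn$ is structurally sound for $R$, then it is $(k,R)$-sound for some $k\le2B(n)+1$.
\end{lemma}

\begin{proof}
Let $B=B(n)$, let $k$ be least such that $\pn$ is $(k,R)$-sound, and suppose that $k>2B+1$. By Lemma~\ref{lem:return}, $R$ is $B$-cyclic and $R+\ini+\act\in\scc(R)$. By Theorem~\ref{thm:cell}(3), the latter marking returns to $R$ within $2B$ steps. So some run of $\pn^\circ$ from $R$ to $R$ has $j$ occurrences of $g$, where $1\le j\le2B+1$. By (O1), we have $j\ini+R\reach j\fin+R$, and hence
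\[
k\ini+R\reach(k-j)\ini+j\fin+R.
\]
No transition consumes from $\fin$, so $(k,R)$-soundness implies $(k-j,R)$-soundness. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
In the given mode, apply Lemma~\ref{lem:least} with $n=\max(\norm\pn,\norm R)$, and test each candidate $k$ by Proposition~\ref{prop:test}. In the eventual mode, all large $R$ lie in the resource $\norm\pn$-cell with $J=S$, so only $k\le k_0=2B(\norm\pn)+1$ matters. In the existential mode, only $k\le k_0=2n_{s+1}+1$ matters, by Lemmas~\ref{lem:exist} and~\ref{lem:least}. In both modes, let $b=\norm\pn(k_0D(\norm\pn)+1)$. By Lemma~\ref{lem:proper}(3), it suffices to test $R=(b,\dots,b)$ in the eventual mode, and all $R$ of norm at most $b$ in the existential mode.

The lower bounds follow from Theorem~\ref{thm:classical}. Indeed, a workflow net is $1$-sound iff it becomes structurally sound when the transition $2\ini\to\fin$ is added~\cite[Sect.~6.2]{BMO22}.
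\end{proof}

\begin{remark}\label{rem:durable}
The definition of $(k,R)$-soundness is sometimes strengthened by requiring $x|_S\le R$ for all reachable $x$, so that resources are never created. Theorems~\ref{thm:classical}, \ref{thm:gen} and~\ref{thm:struct} hold for this definition too. The requirement is tested along the way in Proposition~\ref{prop:test}. It is preserved by the translation of Lemma~\ref{lem:proper}(3), and passes from $k$ to $k-j$ in Lemma~\ref{lem:least}. In Lemma~\ref{lem:faulty}, we add the case ``$y[r]>R[r]$ for some $r\in S$'', which depends only on the signs of $y-R$. Our reductions never create resources in their positive instances.
\end{remark}

\section{Workflow nets with few places}\label{sec:four}

For fixed $d$, the upper bounds of Theorems~\ref{thm:classical}, \ref{thm:gen} and~\ref{thm:struct} give polynomial space. We now prove a matching lower bound without resources. As in~\cite[Sect.~5.4]{BMO22}, the net can always restart its simulation. Here, the restart is encoded in the simulated counter itself.

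\begin{theorem}
For each fixed $d\ge4$, $1$-soundness, generalised soundness and structural soundness of workflow nets with at most $d$ places are PSPACE-complete.
\end{theorem}

\begin{proof}
Reachability is PSPACE-complete for automata with one counter that ranges over $\{0,\dots,b\}$, where $b$ and the updates are in binary~\cite{FJ15}. Number the configuration with state $j\ge0$ and counter value $c$ by $j(b+1)+c$. The configurations are then $0,\dots,\ell-1$, and we may assume that $\ell\ge2$. Each transition becomes a \emph{move}, which adds a fixed integer $\delta$ to any number in an interval $[\alpha,\beta]$.

Let $h=2\ell-1$. We introduce three more moves: add $\ell$ on $[0,\ell-1]$; subtract $1$ on $[\ell+1,h]$; and go from $\ell$ to the source configuration. Every number in $[0,h]$ can now reach the source, and no new configuration is reachable from the source.

Represent $x\in[0,h]$ by the marking $\widehat x=xp+(h-x)q$. A move is simulated exactly by the transition
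\[
\alpha p+(h-\beta)q\to(\alpha+\delta)p+(h-\beta-\delta)q.
\]
With $\ini\to\widehat{x_0}$ and $\widehat{x_1}\to\fin$, where $x_0$ is the source and $x_1$ is the target, we obtain a workflow net with four places.

If the target is unreachable, then $\fin$ cannot be marked from $\ini$, so the net is not $1$-sound. Otherwise, $\widehat x\reach\fin$ for all $x$. A marking reachable from $k\ini$ has $jh$ tokens in $\{p,q\}$ and $k-j$ tokens in $\{\ini,\fin\}$, for some $j$. It is thus a sum of $k$ markings of the form $\ini$, $\widehat x$ or $\fin$, and it can reach $k\fin$. So the net is generalised sound. For structural soundness, add $2\ini\to\fin$ as before.
\end{proof}

\section{Soundness in arbitrary Petri nets}\label{sec:petri}

A Petri net with markings $m_0$ and $m_1$ is \emph{$k$-sound} if $km_0\reach x$ implies $x\reach km_1$. Generalised and structural soundness are defined as before. We say that a net is a \emph{workflow net with readable output} if $m_0=\ini$, $m_1=\fin$, and it satisfies the definition of a workflow net except that a transition may consume tokens from $\fin$, provided that it puts them back.

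\begin{theorem}\label{thm:ack}
Generalised and structural soundness of Petri nets are Ackermann-complete. Both are Ackermann-hard for workflow nets with readable output. For generalised soundness, this holds even if all transitions preserve the number of tokens.
\end{theorem}

\subsection{Ackermann membership}

Add an isolated place $e$, and let $X_j=\{k(m_j+e)\mid k\ge1\}$ for $j\in\{0,1\}$. Generalised soundness states that every marking reachable from $X_0$ can reach $X_1$. This is an instance of the semilinear home-space problem, which is decidable in Ackermannian time~\cite{JL24}.

For structural soundness, we bound the least sound number. Let $F_j$ be the $j$-th fast-growing function. By an \emph{$F_{O(d)}$ bound}, we mean a composition of a constant number of elementary functions and functions $F_{O(d)}$, applied to the size of the input. Such bounds are Ackermannian.

Jan\v{c}ar and Leroux~\cite[Sect.~8]{JL24} compute, within an $F_{O(d)}$ time bound, a semilinear \emph{non-reachability core} $C$ for $X_1$. This means that a marking can reach $C$ iff it can reach a marking from which $X_1$ is unreachable. So the set of unsound numbers is
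\[
U=\{k\ge1\mid k(m_0+e)\text{ can reach }C\}.
\]
It arises from the reachability relation by an intersection with a semilinear set and a projection. Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25} show that such a set has an \emph{asymptotic overapproximation}. That is, $U$ is a finite union of sets $U_j\subseteq L_j=C_j+\N Q_j$, where the finite sets $C_j,Q_j\subseteq\N$ are computed within an $F_{O(d)}$ time bound. Moreover, if $w_j$ is the sum of $Q_j$ and $x\in L_j$, then $x+\ell w_j\in U_j$ for all $\ell$ above an $F_{O(d)}$ bound in the sizes of the input, $x$ and $w_j$.

Each $L_j$ is the union of the progressions $x+\N w_j$ with $x\in L_j$ and $x\le\max C_j+w_j^2$. Hence, above an $F_{O(d)}$ bound, $U$ is periodic, and the product of the nonzero $w_j$ is a period. The least positive number outside $U$, if there is one, therefore obeys an $F_{O(d)}$ bound. We test each candidate by a reachability query, again within an $F_{O(d)}$ time bound~\cite{LS19}.

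\subsection{Ackermann-hardness}

We reduce from the complement of reachability, which is Ackermann-hard~\cite{CO21,Ler21}. As in the lower bound for home spaces of~\cite{JL24}, the net gets stuck only if a simulation hits its target exactly. Let $\M=(P,T)$ be a Petri net with $P\neq\emptyset$, and let $m$ and $m'$ be markings.

For generalised soundness, we add places $\ini,\fin,q,q',w$, and use the transitions
\[
\begin{array}{lll}
(1)&(|m|+1)\ini\to q+m,\\
(2)&q+\pre t+|\post t|\,\ini\to q+\post t+|\pre t|\,w&\text{for }t\in T,\\
(3)&q+m'\to q'+|m'|\,w,\\
(4)&2q'\to2\fin\quad\text{and}\quad p\to\fin&\text{for }p\in P\cup\{\ini,q\},\\
(5)&\fin+p\to\fin+p'&\text{for all places }p\ne\fin\text{ and }p'\ne\ini.
\end{array}
\]
This is a workflow net with readable output that preserves the number of tokens. By~(4) and~(5), a marking with $k\ge1$ tokens can reach $k\fin$, unless it has the form $jw$ or $q'+jw$. These two kinds of markings enable no transition.

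A run from $k\ini$ to such a marking uses neither~(4) nor~(5), since $\fin$ stays marked once it is marked. So it begins with~(1). The tokens in $\{q,q'\}$ count the occurrences of~(1), so there is exactly one. The run thus consists of~(1), some transitions~(2), and~(3), and it leaves $P$ empty. Hence, $m\reach m'$ in $\M$. Conversely, if $m\reach m'$, simulate a witnessing run, with $k$ equal to the number of tokens that the simulation takes from $\ini$. This leads to some $q'+jw$. So the net is generalised sound iff $m'$ is not reachable from $m$.

For structural soundness, we add places $\ini,\fin,q,q'$. For $t\in T$ and $p\in P$, the transitions are
\begin{gather*}
\ini\to q+m,\qquad q+\pre t\to q+\post t,\qquad q+m'\to q',\qquad 2\ini\to\fin,\\
q\to\fin,\qquad q'+p\to\fin,\qquad \fin+p\to\fin,\qquad \fin\to\fin+p.
\end{gather*}
This is again a workflow net with readable output. The number of tokens in $\{\ini,q,q',\fin\}$ never increases, and $2\ini\to\fin$ decreases it. So the net is not $k$-sound for any $k\ge2$. Every marking reachable from $\ini$ can reach $\fin$, except for the marking $q'$, which is reachable iff $m\reach m'$. So the net is structurally sound iff $m'$ is not reachable from $m$. This completes the proof of Theorem~\ref{thm:ack}.

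\section{Conclusion}\label{sec:concl}

We have determined the complexity of soundness when either hypothesis on workflow nets is dropped. With resources, classical, generalised and structural soundness are EXPSPACE-complete in all three modes. In particular, if some threshold of resources guarantees soundness for any number of cases, then a threshold of $\norm\pn^{2^{O(d)}}$ does. Once the final place can be read, generalised and structural soundness are as hard as reachability.

Our space bounds are optimal up to the constant in the exponent, with one exception. For generalised and structural soundness in the existential mode, with an unbounded number of resource places, we do not know whether $2^{O(d(s+1))}$ can be lowered to $2^{O(d)}$.

\end{document}
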